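# A short variational proof for the interface mode of a dimerized waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu, Lin, Xie and Zhang showed that a junction of two oppositely dimerized periodic waveguides carries a unique, exponentially localized mode near a Dirac point. We give a short proof by quadratic forms. On a half-period cell the Helmholtz form has at most one non-positive direction. This fact gives uniqueness, exponential decay and the absence of embedded eigenvalues. One explicit trial function gives existence. The proof uses fewer hypotheses than the original and gives uniqueness in an interval that does not shrink with the perturbation.

## 1. The result

### 1.1 Setting

Let $D\subset\mathbb R^2$ be a Lipschitz domain, symmetric under $x_1\mapsto -x_1$. Assume that $\overline D\subset(-\frac14,\frac14)^2$ and that its complement in this square is connected, as it is for the star-shaped obstacles of [1].

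In the strip $\mathbb R\times(0,\frac12)$, call the segments $\Gamma_j=\{j/2\}\times(0,\frac12)$, $j\in\mathbb Z$, the *cuts*. For small real $s$ put
$$Q_s=(0,\tfrac12)^2\setminus\big(\overline D+(\tfrac14-s,\tfrac14)\big).$$
Let $\Omega_s$ be the waveguide generated from $Q_s$ by repeated reflection in the cuts. It has period 1, it is symmetric about every cut, and $\Omega_{-s}=\Omega_s+\frac12e_1$. The joint waveguide $\widetilde\Omega_\delta$ of [1] equals $\Omega_\delta$ for $x_1\ge0$ and $\Omega_{-\delta}$ for $x_1\le0$.

We always impose the Dirichlet condition on the obstacles and the Neumann condition on the two walls. For a part $X$ of a waveguide, $V(X)$ denotes the functions in $H^1(X)$ that vanish on the obstacles. Put
$$q^X_\lambda(u,v)=\int_X(\nabla u\cdot\nabla\bar v-\lambda u\bar v),\qquad q^X_\lambda(u)=q^X_\lambda(u,u).$$
Let $H_\delta$ be the self-adjoint operator $-\Delta$ with form domain $V(\widetilde\Omega_\delta)$.

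### 1.2 Previous work

The guide $\Omega_0$ has period $\frac12$. Let $\mu_1(p)$ be its lowest eigenvalue under the condition $v(x+\frac12e_1)=e^{ip/2}v(x)$, and put $\lambda_*=\mu_1(\pi)$. The hypotheses of [1] are as follows.

* **(a)** We have $\mu_1'(\pi)>0$, and $\mu_1(p)\ne\lambda_*$ for $p\in[0,2\pi]\setminus\{\pi\}$. The maximum of the first band is at most the minimum of the second.
* **(b)** The first band is simple and analytic, and $\lambda_*$ is not an $L^2$ eigenvalue of $\Omega_0$.
* **(c)** The antiperiodic Green function of the empty strip is not singular at $\lambda_*$, and $t_*\neq0$.

The constant $t_*$ and its companion $\gamma_*$ are defined by layer potentials. We recall them in Section 6.

**Theorem A** (Qiu, Lin, Xie and Zhang [1, Theorem 1.11]). *Assume (a)–(c). For all small $\delta\ne0$, the operator $H_\delta$ has exactly one eigenvalue in*
$$\big(\lambda_*-|t_*\delta/\gamma_*|,\ \lambda_*+|t_*\delta/\gamma_*|\big).$$
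*Its eigenfunction decays exponentially as $|x_1|\to\infty$.*

The proof in [1] takes three sections and six appendices. It uses limiting absorption, expansions of the Bloch modes near the Dirac point, a norm limit of boundary integral operators, and Gohberg–Sigal theory. That method was extended to other models in [2, 3, 4]. In its recent version [5], the limit is proved with resolvents, but the boundary integral framework remains.

In one dimension, sharp interfaces can be treated by transfer matrices [6, 7]. Slowly varying interfaces are treated by multiscale analysis [8]. Schweizer [9] obtains an interface mode in a waveguide by reduced spatial dynamics and homogenization. As stated in his abstract, this is an existence result for perturbations of a medium with periodic coefficients. I know of no proof of Theorem A other than that of [1].

### 1.3 What is new

Let $\lambda_1(p;s)\le\lambda_2(p;s)\le\cdots$ be the eigenvalues of $-\Delta$ on $\Omega_s$ under the condition $v(x+e_1)=e^{ip}v(x)$, with $p\in\mathbb R$. They are continuous in $p$. We call their eigenfunctions *Bloch waves*.

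Let $E(s)$ be the lowest eigenvalue of $-\Delta$ on $Q_s$ with the Dirichlet condition on $\Gamma_0$ and the Neumann condition on $\Gamma_1$.

**Theorem 1.** *Assume that*
$$E(0)<\lambda_2(0;0)\qquad\text{and}\qquad E'(0)\neq0. \tag{H}$$
*Fix $\Lambda$ with $E(0)<\Lambda<\lambda_2(0;0)$. For all small $\delta\ne0$, the operator $H_\delta$ has exactly one eigenvalue $\lambda^\star$ in $(-\infty,\Lambda]$. It is simple, its eigenfunction decays exponentially, and*
$$\lambda^\star=E(0)+O(|\delta|^{3/2}).$$

Section 6 shows that (a) and (c) imply (H), with $E(0)=\lambda_*$ and $E'(0)=-t_*/\gamma_*$. So Theorem 1 contains Theorem A.

The main contribution is the proof. It uses the min–max principle, the spectral theorem, perturbation of a simple eigenvalue and local elliptic regularity. No result of [1] is used. Layer potentials appear only in Section 6, because the statement of Theorem A refers to them.

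The result is also stronger. Hypothesis (b) is dropped, the eigenvalue is located with a rate, and embedded eigenvalues up to $\Lambda$ are excluded. The last point matters for Theorem A itself. The edges of the band gap are $E(\pm\delta)$, so the interval in Theorem A overlaps a band whenever $E''(0)\neq0$. The argument in [1] works in that interval shrunk by a fixed factor $c<1$ (see Corollary 3.9 there). We cover the whole interval.

Several devices are borrowed.

* Describing band edges by mixed problems on a half period is classical for Hill's equation.
* Using a second Neumann eigenvalue to count eigenvalues is familiar from bracketing; see, for example, [10].
* The sign flip in Section 3 is that of T-coercivity [11], and the decay argument is Widman's hole-filling.
* The trial function in Section 4 is a two-scale ansatz as in [8], with the envelope of the Jackiw–Rebbi zero mode.
* Splitting a Wronskian by reflection, as in Section 5, appears for $\delta=0$ in [1, Lemma 2.3].

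## 2. One cell

We assume (H) in Sections 2–5.

**Dependence on $s$.** Choose a small $a>0$ and a smooth, odd, 1-periodic function $\zeta(x_1)$. We require that $\zeta=0$ within distance $a$ of the cuts and that $\zeta=1$ near the obstacle of $Q_0$. The map $x\mapsto x-s\zeta(x_1)e_1$ takes $\Omega_0$ onto $\Omega_s$. It is the identity near the cuts and a translation near each obstacle. With $J=1-s\zeta'$, it turns $\int|\nabla u|^2$ and $\int|u|^2$ into
$$\int\big(J^{-1}|\partial_1u|^2+J|\partial_2u|^2\big)\qquad\text{and}\qquad\int J|u|^2 .$$
These forms are defined on a fixed space and are analytic in $s$. Hence the eigenvalues on a cell or a period are continuous in $s$. A simple eigenvalue is smooth in $s$, and so is a real normalized eigenfunction, pulled back and viewed in $H^1$ [12, Chapter VII].

Let $\nu_k(s)$ be the eigenvalues on $Q_s$ with the Neumann condition at both ends. Even reflection turns their eigenfunctions into periodic ones, so $\nu_k(s)\ge\lambda_k(0;s)$. Thus, for small $s$,
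$$E(\pm s)<\Lambda<\lambda_2(0;s)\le\nu_2(s). \tag{1}$$

**The two edge modes.** By min–max, the second eigenvalue of the problem defining $E(s)$ is at least $\nu_2(s)>\Lambda$. So $E(s)$ is simple and smooth. Let $\psi_s$ be its real eigenfunction, normalized in $L^2(Q_s)$ and smooth in $s$. The function
$$\phi_s(x)=\psi_{-s}(\tfrac12-x_1,x_2)$$
is the ground state on $Q_s$ with the two end conditions exchanged. Its eigenvalue is $E(-s)$.

Let $A_s$ be $-\Delta$ on $\Omega_s$, acting on antiperiodic functions, that is, those with $f(x+e_1)=-f(x)$. We use the inner product
$$\langle f,g\rangle=\tfrac12\int_{\Omega_s\cap\{|x_1|<1/2\}}f\bar g.$$
An antiperiodic function that is odd about $\Gamma_0$ is even about $\Gamma_1$. One that is even about $\Gamma_0$ is odd about $\Gamma_1$. So $A_s$ is the direct sum of the two mixed problems on $Q_s$.

Extend $\psi_s$ as an odd antiperiodic function and $\phi_s$ as an even one. They are orthonormal, and
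$$A_s\psi_s=E(s)\psi_s,\qquad A_s\phi_s=E(-s)\phi_s,\qquad A_s\ge\Lambda\ \text{ on }\{\phi_s,\psi_s\}^\perp. \tag{2}$$

The following observation is used in each of the next three sections.

**Lemma 2.** *Let $\lambda\le\Lambda$ and $q=q_\lambda^{Q_s}$. Suppose that $u,v\in V(Q_s)$ satisfy $v\ne0$, $q(v)\le0$ and $q(u,v)=0$. Then $q(u)\ge0$, with equality only if $u$ is a multiple of $v$.*

*Proof.* If $u=cv$, then $q(u)=\bar c\,q(u,v)=0$. If $u,v$ are independent and $q(u)\le0$, then $q\le0$ on their two-dimensional span. Min–max gives $\nu_2(s)\le\lambda$, contradicting (1). ∎

**Conventions.** The guides $\widetilde\Omega_\delta$ and $\widetilde\Omega_{-\delta}$ are mirror images. We may therefore choose the sign of $\delta$ so that
$$E_-:=E(-\delta)<E_+:=E(\delta).$$
Write $H=H_\delta$ and $E_\pm=m\pm r$. Then
$$m=E(0)+O(\delta^2),\qquad r=|E'(0)\delta|+O(\delta^2). \tag{3}$$
Let $Z_j$ be the cell of $\widetilde\Omega_\delta$ between $\Gamma_j$ and $\Gamma_{j+1}$. It is a translated or reflected copy of $Z_0=Q_\delta$, so Lemma 2 applies to it.

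Multiplication by a smooth function $\chi(x_1)$ preserves the boundary conditions on the walls and obstacles, and
$$-\Delta(\chi u)=-\chi\Delta u-2\chi'\partial_1u-\chi''u. \tag{4}$$

## 3. Uniqueness and decay in the gap

For $u\in V(Q_\delta)$, define the bounded linear functional
$$\ell(u)=q^{Q_\delta}_{E_+}(u,\psi_\delta).$$

**Proposition 3.** *If $u\in\operatorname{dom}H$ and $\ell(u|_{Z_0})=0$, then $\|(H-m)u\|\ge r\|u\|$.*

*Proof.* Call the left end of $Q_\delta$ its *head* and the right end its *tail*. Identify each $Z_j$ with $Q_\delta$, by a translation or a reflection, according to the pattern
$$\cdots[\mathrm{h\ t}]\,[\mathrm{t\ h}]\,[\mathrm{h\ t}]\ \underset{\Gamma_0}{\Big|}\ [\mathrm{h\ t}]\,[\mathrm{t\ h}]\,[\mathrm{h\ t}]\cdots$$
Neighbouring cells meet head to head or tail to tail, except at $\Gamma_0$.

The weak equation for $\psi_\delta$ says that $\ell(w)=0$ whenever $w$ vanishes on the head. So $\ell(w)$ depends only on the trace of $w$ on the head. Lemma 2 with $v=\psi_\delta$ gives
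$$\ell(w)=0\ \Longrightarrow\ q^{Q_\delta}_{E_+}(w)\ge0. \tag{5}$$
In particular $\ell(\phi_\delta)\ne0$, since $q^{Q_\delta}_{E_+}(\phi_\delta)=E_--E_+<0$.

Define $u_-$ and $u_+$ by
$$u_-=\frac{\ell(u|_{Z_j})}{\ell(\phi_\delta)}\,\phi_\delta\quad\text{on }Z_j,\qquad u_+=u-u_-.$$
The pieces of $u_-$ match across every cut:

* Where two tails meet, both pieces vanish, because $\phi_\delta$ vanishes on the tail.
* Where two heads meet, the two coefficients are equal, because they depend only on the common trace of $u$.
* At $\Gamma_0$, the left piece vanishes on its tail, and the right piece is zero by hypothesis.

The coefficients are square summable, so $u_\pm\in V(\widetilde\Omega_\delta)$. Write $q=q_m^{\widetilde\Omega_\delta}$. Summing over the cells, and using (5) for $u_+$, we get
$$q(u_-)=-r\|u_-\|^2,\qquad q(u_+)\ge r\|u_+\|^2 .$$
Now test $(H-m)u$ against $w=u_+-u_-$:
$$
\begin{aligned}
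\|(H-m)u\|\,\|w\|&\ge\operatorname{Re}q(u,w)=q(u_+)-q(u_-)\\
&\ge r\big(\|u_+\|^2+\|u_-\|^2\big)=\tfrac r2\big(\|u\|^2+\|w\|^2\big)\ge r\|u\|\,\|w\|.
\end{aligned}
$$
If $w=0$, this chain forces $u=0$. Otherwise divide by $\|w\|$. ∎

**Corollary 4.** *The spectrum of $H$ in $(E_-,E_+)$ is either empty or one simple eigenvalue. In the second case the eigenfunction decays exponentially.*

*Proof.* Every nonzero $u$ in the spectral subspace of $(E_-,E_+)$ satisfies $\|(H-m)u\|<r\|u\|$. By Proposition 3, the functional $u\mapsto\ell(u|_{Z_0})$ is injective on this subspace. So the subspace has dimension at most one.

Suppose that $Hu=\lambda u$ with $|\lambda-m|<r$. Fix a smooth $\chi$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. For $k\ge1$ put
$$w_k=\chi(|x_1|-k)\,u,\qquad N_k=\|u\|^2_{H^1(\widetilde\Omega_\delta\cap\{|x_1|>k\})}.$$
Since $w_k$ vanishes on $Z_0$, Proposition 3 gives $(r-|\lambda-m|)\|w_k\|\le\|(H-\lambda)w_k\|$. Combining this with $\|\nabla w_k\|^2=(Hw_k,w_k)$ and (4), we obtain
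$$N_{k+1}\le\|w_k\|_{H^1}^2\le C_1\|(H-\lambda)w_k\|^2\le C_2(N_k-N_{k+1}),$$
with constants independent of $k$. Hence $N_{k+1}\le\frac{C_2}{1+C_2}N_k$, which is exponential decay in $H^1$. Pointwise exponential decay follows from the local $L^2$-to-$L^\infty$ estimate for weak solutions. ∎

## 4. Existence

In this section all constants are independent of $\delta$.

**Proposition 5.** *There is a nonzero $U\in\operatorname{dom}H$ with $\|(H-m)U\|\le C|\delta|^{3/2}\|U\|$.*

*Proof.* **Step 1: a nonzero coupling.** The real number
$$\omega_s=\langle\partial_1\psi_s,\phi_s\rangle=\int_{Q_s}\phi_s\,\partial_1\psi_s$$
is continuous in $s$. We claim that $\omega_0\ne0$.

Let $q=q^{Q_0}_{E(0)}$, so that $q(\phi_0)=q(\psi_0)=0$. Test the equation for $\phi_0$ with $(1-2x_1)\psi_0$, which vanishes on $\Gamma_1$. Test the equation for $\psi_0$ with $2x_1\phi_0$, which vanishes on $\Gamma_0$. Adding the two identities gives
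$$0=q(\phi_0,\psi_0)+2\int_{Q_0}(\phi_0\partial_1\psi_0-\psi_0\partial_1\phi_0)=q(\phi_0,\psi_0)+4\omega_0 .$$
The last equality holds because $\phi_0\psi_0$ vanishes on both ends and on the obstacle.

If $\omega_0=0$, Lemma 2 makes $\phi_0$ a multiple of $\psi_0$ on $Q_0$. Solutions of the Helmholtz equation are analytic, so the same then holds on $\Omega_0$. This is impossible, since $\phi_0$ is even and $\psi_0$ is odd. Thus $\omega_0\neq0$. After changing the sign of every $\phi_s$ if necessary, we have $\omega_0>0$.

**Step 2: an approximate solution on each side.** For $s=\pm\delta$ put
$$r_{\pm\delta}=\pm r,\qquad \kappa_s=\frac{r_s}{2\omega_s},\qquad f_s=\phi_s+\psi_s .$$
By (3), $\kappa_\delta>0>\kappa_{-\delta}$, and both $|\kappa_{\pm\delta}|$ are comparable to $|\delta|$.

The operator $\partial_1$ is skew-symmetric on antiperiodic $H^1$ functions that vanish on the obstacles. Since $\phi_s$ and $\psi_s$ are real, this gives $\langle\partial_1f_s,\phi_s\rangle=\omega_s$ and $\langle\partial_1f_s,\psi_s\rangle=-\omega_s$. Together with (2), we find
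$$(A_s-m)f_s=r_s(\psi_s-\phi_s),\qquad \partial_1f_s=\omega_s(\phi_s-\psi_s)+g_s,$$
where $g_s\perp\phi_s,\psi_s$ and $g_s=O(1)$ in $L^2$ of a period. Our choice of $\kappa_s$ therefore gives
$$(A_s-m)f_s+2\kappa_s\partial_1f_s=2\kappa_sg_s. \tag{6}$$

By (2), the equation $(A_s-m)h_s=-2g_s$ has a solution $h_s\perp\phi_s,\psi_s$. Since $\Lambda-m$ is bounded away from zero, $h_s=O(1)$ in $L^2$ of a period. Testing the equation with $h_s$ gives the same bound in $H^1$. Define
$$U_s=e^{-\kappa_sx_1}(f_s+\kappa_sh_s)\quad\text{on }\Omega_s .$$
By (4) and (6), the terms of first order in $\kappa_s$ cancel:
$$(-\Delta-m)U_s=\kappa_s^2\,e^{-\kappa_sx_1}\big(2\partial_1h_s-f_s-\kappa_sh_s\big). \tag{7}$$

**Step 3: gluing.** The rectangle $K=(-a,a)\times(0,\frac12)$ contains no obstacle, and the change of variables of Section 2 is the identity on it. Hence $U_{\pm\delta}=\phi_0+\psi_0+O(|\delta|)$ in $H^1(K)$, and
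$$\|U_\delta-U_{-\delta}\|_{H^1(K)}\le C|\delta|. \tag{8}$$
Fix a smooth $\eta(x_1)$ equal to 0 for $x_1\le-a$ and to 1 for $x_1\ge a$. Put
$$U=\eta U_\delta+(1-\eta)U_{-\delta}.$$
This function satisfies the boundary conditions of $\widetilde\Omega_\delta$ and decays exponentially in both directions. By (4),
$$
\begin{aligned}
(-\Delta-m)U={}&\eta(-\Delta-m)U_\delta+(1-\eta)(-\Delta-m)U_{-\delta}\\
&-(2\eta'\partial_1+\eta'')(U_\delta-U_{-\delta}).
\end{aligned}
$$
We sum over periods, using that $\sum_{n\ge1}e^{-2|\kappa_s|n}$ is comparable to $|\delta|^{-1}$. By (7), the first two terms have norm $O(|\delta|^{3/2})$. By (8), the last has norm $O(|\delta|)$. So $U\in\operatorname{dom}H$ and $\|(H-m)U\|\le C|\delta|$.

The same summation over $x_1>1$ gives $\|U\|\ge c|\delta|^{-1/2}$, since $\langle f_\delta,f_\delta\rangle=2$. This proves the proposition. ∎

By the spectral theorem, $H$ has spectrum within $C|\delta|^{3/2}$ of $m$. For small $\delta$ this distance is less than $r$, by (3). Corollary 4 now shows that the spectrum in $(E_-,E_+)$ is exactly one simple eigenvalue
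$$\lambda^\star=E(0)+O(|\delta|^{3/2}),$$
and that its eigenfunction decays exponentially.

## 5. No eigenvalues outside the gap

The next proposition completes the proof of Theorem 1.

**Proposition 6.** *If $Hu=\lambda u$ with $\lambda\le\Lambda$ and $\lambda\notin(E_-,E_+)$, then $u=0$.*

*Proof.* Write $q_j=q^{Z_j}_\lambda$. The eigenvalue equation gives
$$\sum_{j\in\mathbb Z}q_j(u)=0. \tag{9}$$
If $\lambda<\lambda_1(0;\delta)$, then $\lambda<\nu_1(\delta)$. Every $q_j$ is then positive definite, and so $u=0$.

Otherwise $\Omega_\delta$ carries a Bloch wave with eigenvalue $\lambda$. This follows from the intermediate value theorem in $p$, because (1) and (2) give
$$\lambda_1(\pi;\delta)=E_-,\qquad\lambda_2(\pi;\delta)=E_+,\qquad\lambda_2(0;\delta)>\Lambda .$$
Let $\mathcal B$ be the set of all Bloch waves on $\Omega_\delta$ with eigenvalue $\lambda$. It is invariant under reflection in every cut. By analyticity, no element of $\mathcal B$ vanishes on a whole cell.

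*First, $q_j(u,v)=0$ for all $v\in\mathcal B$ and $j\ge0$.* Near the cuts, $u$ and $v$ are smooth up to the walls, as even reflection in the walls shows. By Green's formula, the Wronskian
$$\int_{\Gamma_j}(\bar v\,\partial_1u-u\,\partial_1\bar v)$$
does not depend on $j\ge0$. The Cauchy data of $v$ on $\Gamma_j$ are bounded in $j$. Those of $u$ tend to zero, by interior estimates and $u\in L^2$. So the Wronskian vanishes.

Replacing $v$ by its mirror image in $\Gamma_j$ keeps $v|_{\Gamma_j}$ and reverses the sign of $\partial_1v|_{\Gamma_j}$. Adding the two vanishing Wronskians gives $\int_{\Gamma_j}\bar v\,\partial_1u=0$ for every $j\ge0$. Hence
$$q_j(u,v)=\int_{\Gamma_{j+1}}\bar v\,\partial_1u-\int_{\Gamma_j}\bar v\,\partial_1u=0 .$$

*Second, for each $j\ge0$ some $v\in\mathcal B$ has $q_j(v)\le0$.* The cells $Z_j$ and $Z_{j+1}$ form a period, so $q_j(v)+q_{j+1}(v)=0$ for any $v\in\mathcal B$. Thus either $v$ or its mirror image in $\Gamma_{j+1}$ has the required property.

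Lemma 2 now gives $q_j(u)\ge0$ for $j\ge0$. The same argument applies for $j<0$, because $\Omega_{-\delta}$ is a translate of $\Omega_\delta$. By (9), every $q_j(u)$ vanishes.

The equality case of Lemma 2 gives $u=cv$ on $Z_0$ for some $v\in\mathcal B$. By analyticity, $u=cv$ for all $x_1>0$. Since $|v|$ is periodic and $u\in L^2$, we have $c=0$. By analyticity again, $u=0$ everywhere. ∎

## 6. Theorem 1 implies Theorem A

Assume (a) and (c). It remains to translate these hypotheses into (H).

**The first condition.** Decompose functions on $\Omega_0$ according to the translation by $\frac12e_1$. Antiperiodic functions split into the components $p=\pm\pi$, which are complex conjugates of each other. So the lowest antiperiodic eigenvalue is $\mu_1(\pi)$. By the splitting into odd and even functions in Section 2, it also equals $E(0)$. Thus $E(0)=\lambda_*$.

Functions of period 1 split into the components $p=0$ and $p=2\pi$. By (a), $\mu_1>\lambda_*$ on $(\pi,2\pi]$, and all higher bands lie at or above $\max\mu_1>\lambda_*$. So every periodic eigenvalue other than $\mu_1(0)$, counted with multiplicity, exceeds $\lambda_*$. Hence $\lambda_2(0;0)>E(0)$.

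This condition alone was used in Section 2 to show that $E(s)$ and $\psi_s$ are smooth.

**The second condition.** We recall the definitions of [1]. Let $G_\lambda$ be the antiperiodic Green function of $\Delta+\lambda$ in the empty strip. By (c), it exists for real $\lambda$ near $\lambda_*$. It is real and symmetric.

The two obstacles in a period of $\Omega_s$ have centres $c_1(s)=(\frac14-s,\frac14)$ and $c_2(s)=(\frac34+s,\frac14)$. Their single-layer operator $T_s(\lambda):H^{-1/2}(\partial D)^2\to H^{1/2}(\partial D)^2$ is
$$(T_s(\lambda)\varphi)_i(x)=\sum_{j=1}^2\int_{\partial D}G_\lambda\big(x+c_i(s),\,y+c_j(s)\big)\,\varphi_j(y)\,d\sigma(y).$$
(One off-diagonal shift is printed in [1] as $\frac12-2\delta$. The geometry gives $\frac12+2\delta$ for both, as here.)

This operator is symmetric for the duality pairing, which we write $[\cdot,\cdot]$. It is $C^1$ in $(s,\lambda)$ in operator norm. Indeed, the diagonal blocks are independent of $s$ and analytic in $\lambda$, and the off-diagonal blocks have smooth kernels.

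Let $\varphi^s$ be the pair of normal derivatives of the odd mode $\psi_s$ on the two obstacles, with normals pointing out of the obstacles. The constants of [1] are
$$\gamma_*=[\varphi^0,\partial_\lambda T\,\varphi^0],\qquad t_*=[\varphi^0,\partial_sT\,\varphi^0],$$
with the derivatives taken at $(s,\lambda)=(0,\lambda_*)$. Rescaling the odd mode multiplies both by the same nonzero factor.

Extend $\psi_s$ by zero into the obstacles. Then $(\Delta+E(s))\psi_s$ is the surface distribution with density $\varphi^s$. So $\psi_s$ is the single-layer potential of $\varphi^s$, and its Dirichlet condition reads $T_s(E(s))\varphi^s=0$. Using this at $s$ and at $0$, together with symmetry, we get
$$\big[\varphi^0,\ \big(T_s(E(s))-T_0(\lambda_*)\big)\varphi^s\big]=0. \tag{10}$$
Near each obstacle, after translation, $\psi_s\to\psi_0$ in $H^1$ and $\Delta\psi_s\to\Delta\psi_0$ in $L^2$. Hence $\varphi^s\to\varphi^0$ in $H^{-1/2}$. Dividing (10) by $s$ and letting $s\to0$ gives
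$$t_*+\gamma_*E'(0)=0 .$$
Since $t_*\ne0$, it follows that $\gamma_*\ne0$ and $E'(0)=-t_*/\gamma_*\ne0$.

**Conclusion.** Theorem 1 applies. For all small $\delta\neq0$,
$$|\lambda^\star-\lambda_*|\le C|\delta|^{3/2}<|t_*\delta/\gamma_*|<\Lambda-\lambda_* .$$
So the interval of Theorem A contains $\lambda^\star$ and no other eigenvalue, and the eigenfunction decays exponentially. This proves Theorem A. ∎
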